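\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\Dqc}{D_{\operatorname{QCoh}}}
\newcommand{\Dperf}{D_{\operatorname{perf}}}
\DeclareMathOperator{\Pic}{Pic}

\title{A short proof of the derived Nakai--Moishezon criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

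\begin{document}
\maketitle

\begin{abstract}
Ito and Olander proved that the powers of a line bundle on a Noetherian scheme generate the derived category exactly when the bundle or its inverse is big on each integral closed subscheme. We give a proof in which each implication rests on one elementary lemma. In one direction, sections are lifted from an irreducible component by the binomial theorem. In the other, sections are found by sorting the factors of an iterated extension of shifted line bundles. The argument applies unchanged to any subgroup of the Picard group.
\end{abstract}

\tableofcontents

\section{Introduction}

An ample line bundle has enough sections to embed a variety in projective space, and a big line bundle has enough to embed a dense open subset. The Nakai--Moishezon criterion connects the two notions: on a proper variety, ampleness amounts to bigness on all closed subvarieties.

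Ampleness also has a homological consequence, namely that the powers of an ample line bundle generate the derived category \cite[Theorem 4]{Orl}. A line bundle whose powers, positive and negative, generate in this way is called \emph{$\otimes$-generating}. For the canonical bundle, this property can replace ampleness in the Bondal--Orlov reconstruction theorem \cite{Ito}. Brav \cite{Bra} asked for a description of the line bundles which have it, and Ito and Olander found the following answer.

\begin{theorem}[{\cite[Theorem 1.1]{IO}}]
\label{thm-proper}
A line bundle $\cL$ on a proper scheme $X$ over a field is $\otimes$-generating if and only if, on each closed subvariety of $X$, at least one of $\cL$ and $\cL^{-1}$ is big.
\end{theorem}

This is a special case of their main theorem, which needs neither properness nor a ground field. We write $Z_s$ for the open set where a section $s$ of a line bundle on $Z$ does not vanish.

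\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{IO}}]
\label{thm-noetherian}
For a line bundle $\cL$ on a Noetherian scheme $X$, the following conditions are equivalent.
\begin{enumerate}
\item $\cL$ is $\otimes$-generating.
\item Each integral closed subscheme $Z\subset X$ carries a section $s$ of $\cL^{\otimes n}|_Z$, for some $n\in\mathbb Z$, with $Z_s$ non-empty and affine.
\item On each integral closed subscheme of $X$, at least one of $\cL$ and $\cL^{-1}$ is big in the sense of Definition \ref{defn-big}.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. We work throughout with an arbitrary subgroup of $\Pic(X)$ in place of the powers of $\cL$, since this costs nothing. The resulting Theorem \ref{thm-main} therefore also contains \cite[Theorem 6.1]{IO}, which treats finitely generated subgroups by a further induction.

The main change is in the ``only if'' direction, where sections have to be produced from a categorical hypothesis. The original proof constructs an abelian category of extensions of line bundles by a double induction, and uses it to treat schemes whose global functions form a field. It then passes to the generic fiber of the affinization of $Z$ or of some $Z_s$, according to whether a non-zero power of $\cL$ has a section, and spreads out the conclusion by a limit argument \cite[3.8--3.13, 2.7, 2.8]{IO}. We replace all of these steps by Lemma \ref{lemma-sort}. Given an iterated extension of shifted line bundles, we try to sort its factors by degree. Two neighbors in the wrong order can be exchanged unless they are joined by a non-zero section of a line bundle, and in that case they cancel wherever the section does not vanish. Once the factors are sorted, the cohomology sheaves are locally free. So if a generically zero complex is built from the powers of $\cL$, the product of the sections met along the way vanishes on its support.

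In the ``if'' direction we keep the plan of \cite{IO}: lift a power of a section from an irreducible component, form its cone, and use Noetherian induction. There the lifting is done in two stages, across the other components and across nilpotents. The induction then uses Deligne's formula for complexes and a lemma of Rouquier \cite[Lemma 7.40]{Rou} which descends complexes to an infinitesimal neighborhood of their support; see \cite[2.6, 2.17, 3.5, 3.6]{IO}. Our Lemma \ref{lemma-lift} does the lifting in one step. The ideal used for this also exhibits the cone as an explicit two-term complex on a smaller subscheme, and neither of the two auxiliary results is needed.

Several ideas below come from earlier work. That a shortage of sections forces cohomology sheaves to be locally free is the insight of \cite[Proposition 3.10]{IO}. Reordering and cancelling the factors of an extension is a familiar technique when all degree zero maps between the factors are zero or invertible, as for positively graded dg algebras \cite{Sch} and simple-minded collections \cite{KY}. Our observation is that this hypothesis can be dropped if one shrinks the scheme while sorting. Lifting a high power of a section is the classical way to show that ampleness ignores nilpotents \cite[Tag 09MS]{Stacks}, and our treatment of the cone is a special case of Rouquier's lemma done by hand.

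We know of no other proof of the criterion than the one in \cite{IO}. Its toric refinement by Ito, Zeng and Zeng \cite{IZZ} takes it as an input. Jiang and Stevenson \cite{JS} characterize generation by $\cO_X$ in different terms, and give a short proof of the special case that $\cO_X$ does not generate on a proper variety of positive dimension.

\medskip\noindent\textbf{Conventions.} We write $\Dqc(X)$ for the unbounded derived category of complexes with quasi-coherent cohomology and $\Dperf(X)$ for the perfect complexes. Restrictions and tensor products of complexes are derived, and a line bundle keeps its name when restricted to a subscheme. We freely use the projection formula and the equivalence $R\Gamma:\Dqc(\operatorname{Spec}R)\to D(R)$ \cite[Tags 08EU and 06Z0]{Stacks}. By Nakayama's lemma, the support of a perfect complex is the set of points where its derived fiber is non-zero, so it is compatible with restriction.

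\section{Definitions and preliminaries}

Let $X$ be a Noetherian scheme and $A\subset\Pic(X)$ a subgroup. Nothing in this section is new.

\subsection{\texorpdfstring{$\otimes$-}{Tensor-}generating line bundles}
\label{subsection-generation}

Let $\langle A\rangle\subset\Dperf(X)$ be the smallest triangulated subcategory which contains the members of $A$ and is closed under direct summands.

\begin{definition}[\cite{Ito,IO}]
A line bundle $\cL$ is \emph{$\otimes$-generating} if $\langle A\rangle=\Dperf(X)$ for $A=\{\cL^{\otimes n}\}_{n\in\mathbb Z}$.
\end{definition}

If $Y\subset X$ is a subscheme, call $K\in\Dqc(Y)$ \emph{$A$-acyclic} when $R\Gamma(Y,K\otimes\cN)=0$ for all $\cN\in A$. We quote two foundational facts about perfect complexes, one for each direction of the proof.

\begin{lemma}
\label{lemma-standard}
\leavevmode
\begin{enumerate}
\item We have $\langle A\rangle=\Dperf(X)$ if and only if every $A$-acyclic object of $\Dqc(X)$ is zero \textup{(\cite[Lemma 2.2]{Nee} and \cite[Theorem 3.1.1]{BvdB})}.
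\item Every closed subset of $X$ is the support of a perfect complex \textup{(\cite[Lemma 3.4]{Tho})}.
\end{enumerate}
\end{lemma}

For classes $S,T$ of objects in a triangulated category, $S*T$ is the class of objects $Q$ which fit in a distinguished triangle $E\to Q\to F\to E[1]$ with $E\in S$ and $F\in T$. The operation $*$ is associative by the octahedral axiom \cite[Lemme 1.3.10]{BBD}. Call a complex on a subscheme of $X$ \emph{$A$-filtered} if it belongs to
\[
\cL_1[-d_1]*\cdots*\cL_r[-d_r]
\]
for some $\cL_i\in A$ and $d_i\in\mathbb Z$. For $r=0$ this means that the complex is zero. The property is preserved by restriction.

By associativity, the $A$-filtered complexes on $X$ form a triangulated subcategory. So do their direct summands, because the cone of a map $f$ is a summand of the cone of $f\oplus 0$. Hence \emph{every object of $\langle A\rangle$ is a direct summand of an $A$-filtered complex.}

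\subsection{Affine complements of divisors}

An \emph{$A$-section} on a subscheme $Y\subset X$ is an element $s\in\Gamma(Y,\cM)$ with $\cM\in A$. A product of $A$-sections is an $A$-section. We use two basic properties of a section $s$ of a line bundle $\cM$ on $Y$.
\begin{itemize}
\item[(S1)] If $U\subset Y$ is an affine open, then $U\cap Y_s$ is affine, because $Y_s\to Y$ is an affine morphism.
\item[(S2)] If $\cF$ is quasi-coherent on $Y$ and $f\in\Gamma(Y_s,\cF)$, then $fs^k$ extends to a global section of $\cF\otimes\cM^{\otimes k}$ for $k\gg0$ \cite[Lemma II.5.14]{Har}.
\end{itemize}

\begin{definition}[{\cite[Definition 2.10]{IO}}]
\label{defn-big}
A line bundle on an integral Noetherian scheme $Z$ is \emph{big} if one of its positive powers has a section $s$ with $Z_s$ non-empty and affine.
\end{definition}

The next lemma serves only to translate between the formulations in the introduction. We recall the usual argument, which is also given in \cite[2.9, 2.11]{IO}.

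\begin{lemma}
\label{lemma-big}
Let $\cL$ be a line bundle on an integral Noetherian scheme $Z$.
\begin{enumerate}
\item If $Z_f$ is non-empty and affine for some $f\in\Gamma(Z,\cO_Z)$, then $\cL$ is big.
\item If $Z$ is proper of dimension $d$ over a field, the following are equivalent: \textup{(a)} $\cL$ is big; \textup{(b)} some positive power of $\cL$ defines a generically injective rational map; \textup{(c)} $\limsup_{n\to\infty}h^0(Z,\cL^{\otimes n})/n^d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bundle $\cL$ has a non-zero section on the affine scheme $Z_f$, so by (S2) it has a non-zero global section $u$. Then $Z_{fu}$ is non-empty, and it is affine by (S1).

(ii) Suppose $s$ is as in Definition \ref{defn-big}. By (S2), the algebra $\cO(Z_s)$ is generated by finitely many fractions $t_i/s^k$. The sections $s^k,t_i$ embed $Z_s$, so (a) implies (b). If $\cL^{\otimes n}$ is as in (b), the closure of the image has dimension $d$, and its homogeneous coordinate ring embeds in $\bigoplus_m\Gamma(Z,\cL^{\otimes nm})$. This gives (c). Finally, let $W$ be the reduced complement of a non-empty affine open of $Z$. On a proper scheme of dimension at most $e$ one has $h^0(\cL^{\otimes n})=O(n^e)$ \cite[Proposition 1.31]{Deb}. Since $\dim W<d$, condition (c) gives a non-zero section of a positive power of $\cL$ which vanishes on $W$, and (a) follows from (S1).
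\end{proof}

\section{Main result}

\begin{theorem}
\label{thm-main}
Let $A$ be any subgroup of the Picard group of a Noetherian scheme $X$. Then $\langle A\rangle=\Dperf(X)$ if and only if the following holds:
\begin{itemize}
\item[$(\dagger)$] each integral closed subscheme $Z\subset X$ carries an $A$-section $s$ with $Z_s$ non-empty and affine.
\end{itemize}
\end{theorem}

\subsection{Proof of the ``if'' direction}

Condition $(\dagger)$ only supplies sections on integral subschemes, and we need one on $X$ itself. When $X$ is integral, the following lemma holds trivially with $\cI=\cO_X$.

\begin{lemma}
\label{lemma-lift}
If $X$ is non-empty and satisfies $(\dagger)$, there are an $A$-section $t$ on $X$ and a non-zero coherent ideal $\cI\subset\cO_X$ such that $X_t$ is affine and multiplication by $t$ is injective on $\cI$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $X$ with its reduced structure and let $\eta$ be its generic point. Choose an affine open neighborhood $j:U\to X$ of $\eta$ containing no other associated point of $X$. Then $Z\cap U=U_{\mathrm{red}}$. Let $\cJ$ be the ideal of the reduced complement of $U$. The kernel of $\cO_X\to j_*\cO_U$ is coherent and vanishes on $U$, so a power of $\cJ$ kills it. By the Artin--Rees lemma, it meets $\cI=\cJ^N$ in zero for $N\gg0$. Thus we may regard $\cI$ as a subsheaf of $j_*\cO_U$, and the two agree on $U$.

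The ideal $\cI\cO_Z\subset\cO_Z$ is non-zero at $\eta$, so it has a non-zero section over the affine open of $Z$ given by $(\dagger)$. By (S2) we obtain $\cM\in A$ and $0\neq s\in\Gamma(Z,\cI\cO_Z\otimes\cM)$. As $U$ is affine, $s|_{Z\cap U}$ lifts to some $\sigma\in\Gamma(U,\cM)$.

Claim: For $r\gg0$, the section $\sigma^r$ lies in the subgroup $\Gamma(X,\cI\otimes\cM^{\otimes r})$ of $\Gamma(U,\cM^{\otimes r})$.

Membership in a subsheaf is a local condition and $X$ is quasi-compact, so we may check this over an affine open $V$ on which $\cM$ is trivial. Lift $s|_{Z\cap V}$ to $a\in\cI(V)$. The function $e=\sigma-a\in\cO(U\cap V)$ vanishes on $(U\cap V)_{\mathrm{red}}$, so $e^m=0$ for some $m$. Since $V_a\subset U$, the $\cO(V)$-module $\cO(U\cap V)/\cI(V)$ becomes zero when $a$ is inverted. Hence, for $r\gg0$, each of the $m$ terms of
\[
\sigma^r=\sum_{k=0}^{m-1}\binom rk a^{r-k}e^k
\]
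lies in $\cI(V)$. This proves the claim.

Let $t\in\Gamma(X,\cI\otimes\cM^{\otimes r})$ be the resulting extension of $\sigma^r$. It vanishes outside $U$, so $X_t$ is affine by (S1). It does not vanish at $\eta$, the only associated point of $U$. Multiplication by $t$ is therefore injective on $j_*\cO_U$, and so on $\cI$.
\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm-main}]
By Lemma \ref{lemma-standard}(i), we must show that an $A$-acyclic $K\in\Dqc(X)$ is zero. Condition $(\dagger)$ passes to closed subschemes. By Noetherian induction we may assume that $X\neq\emptyset$ and that $A$-acyclic objects vanish on every closed subscheme $Y\neq X$.

Take $t\in\Gamma(X,\cM)$ and $\cI$ as in Lemma \ref{lemma-lift}. The complex $C=(\cO_X\xrightarrow{t}\cM)$ has the exact subcomplex $(\cI\xrightarrow{t}t\cI)$, so it is quasi-isomorphic to
\[
C'=(\cO_X/\cI\xrightarrow{\ t\ }\cM/t\cI).
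\]
Both terms are killed by the non-zero ideal $t\cI\otimes\cM^{-1}\subset\cI$. Thus $C'$ is a complex on a closed subscheme $i:Y\to X$ with $Y\neq X$, and the projection formula gives $K\otimes C\cong Ri_*K'$ with $K'=K|_Y\otimes C'$. Now $K\otimes C$ is the cone of the map $t:K\to K\otimes\cM$ between $A$-acyclic objects. Hence $K'$ is $A$-acyclic, and so $K'=0$.

It follows that $t:K\to K\otimes\cM$ is an isomorphism. If $j:X_t\to X$ is the inclusion, the map $K\to Rj_*(K|_{X_t})$ is locally given by inverting $t$, so it is an isomorphism too. Therefore $R\Gamma(X_t,K)=R\Gamma(X,K)=0$. As $X_t$ is affine, $K|_{X_t}=0$, and hence $K=0$.
\end{proof}

\subsection{Proof of the ``only if'' direction}

The example to keep in mind is an effective Cartier divisor $D$. We have $\cO_D\in\cO*\cO(-D)[1]$, with factors in the decreasing degrees $0,-1$. The map which prevents us from exchanging them is the equation of $D$.

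\begin{lemma}
\label{lemma-sort}
Let $P$ be an $A$-filtered complex on an integral closed subscheme $Z\subset X$. There is a non-zero $A$-section $s$ on $Z$ such that all cohomology sheaves of $P|_{Z_s}$ are locally free.
\end{lemma}

\begin{proof}
Consider all choices of a non-zero $A$-section $s$ on $Z$ together with an expression
\[
P|_{Z_s}\in\cL_1[-d_1]*\cdots*\cL_r[-d_r],\qquad \cL_i\in A,
\]
in $\Dperf(Z_s)$. There is at least one, with $s=1$. Take one with $r$ minimal and, subject to this, with the fewest inversions, that is, pairs $i<j$ with $d_i>d_j$.

Claim: $d_1\leq\cdots\leq d_r$.

Suppose $d_i>d_{i+1}$. By associativity, we can replace these two factors by a single object $Q$ which fits in a distinguished triangle
\[
\cL_i[-d_i]\to Q\to\cL_{i+1}[-d_{i+1}]\xrightarrow{\ \delta\ }\cL_i[1-d_i].
\]
Here $\delta\in H^{q}(Z_s,\cL_i\otimes\cL_{i+1}^{-1})$ with $q=1+d_{i+1}-d_i\leq0$. If $\delta=0$, then $Q$ is the direct sum of the two factors, and exchanging them removes an inversion. If $\delta\neq0$, then $q=0$, and by (S2) some $\delta s^k$ extends to an $A$-section $u$ on $Z$. We have $su\neq0$ since $Z$ is integral. On $Z_{su}$ the map $\delta$ is invertible, so $Q$ vanishes and both factors can be deleted. Either case contradicts our choice, which proves the claim.

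We now have distinguished triangles $P_{i-1}\to P_i\to\cL_i[-d_i]\to P_{i-1}[1]$ with $P_0=0$ and $P_r=P|_{Z_s}$. By the claim, $P_{i-1}$ has no cohomology in degrees above $d_i$. So $\cH^{d_i}(P_i)$ is an extension of $\cL_i$ by $\cH^{d_i}(P_{i-1})$, and the other cohomology sheaves of $P_i$ are those of $P_{i-1}$. By induction on $i$, they are all locally free.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm-main}]
Let $Z\subset X$ be an integral closed subscheme and $U\subset Z$ a non-empty affine open. By Lemma \ref{lemma-standard}(ii), there is a perfect complex $G$ on $X$ with support $Z\setminus U$. Since $G\in\langle A\rangle$, it is a direct summand of an $A$-filtered complex $P$. Let $s$ be given by Lemma \ref{lemma-sort} for $P|_Z$. The cohomology sheaves of $G|_{Z_s}$ are summands of locally free sheaves on an integral scheme and vanish at its generic point, so they are zero. Hence $\emptyset\neq Z_s\subset U$, and $Z_s$ is affine by (S1).
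\end{proof}

\subsection{Some consequences}

\begin{proof}[Proof of Theorems \ref{thm-proper} and \ref{thm-noetherian}]
The equivalence of (i) and (ii) in Theorem \ref{thm-noetherian} is Theorem \ref{thm-main} for $A=\{\cL^{\otimes n}\}_{n\in\mathbb Z}$. Condition (iii) is condition (ii) with the extra requirement $n\neq0$, which can always be met by Lemma \ref{lemma-big}(i). Theorem \ref{thm-proper} follows because, by Lemma \ref{lemma-big}(ii), Definition \ref{defn-big} gives the usual notion of bigness on a proper variety.
\end{proof}

\begin{remark}
Ito and Olander note that their theorem holds for Noetherian algebraic spaces, and the proof above carries over as well. The compact generation and the complexes with prescribed support behind Lemma \ref{lemma-standard} are provided by \cite[Theorem A]{HR}. The affine opens called $U$ exist because such a space has a dense open subscheme \cite[Tag 06NH]{Stacks}. Property (S2), the Artin--Rees step and the claim in Lemma \ref{lemma-lift} are checked on a finite affine \'etale cover, reading $U\times_XV$ for $U\cap V$.
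\end{remark}

\end{document}
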